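# Graviton-mass bounds from massive black hole mergers: The limit for LISA and the effect of gravitational-wave memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive graviton would disperse the waves from a merging black hole binary. With precessing spins, LISA is expected to bound the graviton Compton wavelength $\lambda_g$ at about $5\times10^{16}$ km, and the largest LISA forecast that includes the merger is $5.9\times10^{17}$ km. We prove that every such bound obeys a limit fixed by the radiated energy and the acceleration noise, whatever the spins, harmonics or method of analysis. For the sources of those forecasts the limit is below $3\times10^{18}$ km. We then show how to pass it. Dispersion makes the memory of a merger decay, and a pulsar timing array can measure the decay without a model of the merger or the spins. For a comparable-mass binary at dispersion distance $\mathcal D$, memory measured with signal-to-noise ratio 5 over a time $T$ on each side of the merger gives $\lambda_g>8\times10^{18}\,{\rm km}\,(\mathcal D/{\rm Gpc})^{1/2}(T/10\,{\rm yr})^{1/2}$. With the observed nanohertz background included in the noise, a $10^{10}M_\odot$ merger at 400 Mpc seen by a large array gives $5\times10^{18}$ km. Such an event would be rare.

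## I. Introduction and Summary

The waves from merging massive black holes travel cosmological distances before they are detected. If the graviton has a mass $m_g$, low frequencies fall behind high ones along the way. The absence of this lag gives a lower bound on the Compton wavelength $\lambda_g=h/m_gc$ [1]. Ground-based detectors now give $m_g\le1.92\times10^{-23}$ eV [2], or $\lambda_g\gtrsim6\times10^{13}$ km.

LISA should do much better, but the lag is strongly correlated with the parameters of the binary. Aligned spins weaken the bound [3]. Stavridis and Will [4] showed that spin precession recovers the loss, and obtained about $5\times10^{16}$ km for two $10^6M_\odot$ holes at 3 Gpc. Later inspiral studies added eccentricity [5] and higher harmonics [6], reaching about $10^{17}$ km, or combined many events [7]. The largest single-source LISA forecast that we know of is $5.9\times10^{17}$ km, obtained by Keppel and Ajith [8] with nonspinning inspiral–merger–ringdown templates.

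In this paper we find how far this sequence can be continued, and then give a method that goes beyond it.

Our first result is a limit. If the noise spectrum is at least $S_{\rm acc}f^{-4}$, no analysis of a signal with energy fluence $\mathcal F$ can exceed

$$\lambda_E=\left(6\pi\mathcal D^2\mathcal F/S_{\rm acc}\right)^{1/4}, \tag{1.1}$$

where $\mathcal D$ is the distance defined in Eq. (2.1). It follows that no refinement can raise the forecast of [8] by more than a factor of five. That LISA bounds depend only weakly on distance, and are controlled by acceleration noise, was found for particular templates in [1,9]. Equation (1.1) holds for every waveform and every estimator.

Our main result uses the nonlinear memory [10,11], the permanent strain left by a merger. In general relativity (GR) this strain stays constant. With a massive graviton it starts to decay at the rate $2\pi^2\mathcal D/\lambda_g^2$. A pulsar timing array that measures the memory with signal-to-noise ratio (SNR) $\rho$, using a time $T$ on each side of the merger, obtains

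$$\lambda_g>\pi\left(\frac{2\mathcal DT}{3/\rho+\epsilon}\right)^{1/2}. \tag{1.2}$$

Here $\epsilon$, about 0.2 in our examples, bounds the effect of the inspiral for any spins and any precession. The merger waveform can be arbitrary. For $\rho=5$, this exceeds the forecast of [8] whenever $\mathcal DT>50$ Mpc yr. Our best example with the observed background included reaches $5\times10^{18}$ km, or $m_g<2.5\times10^{-28}$ eV. This is a hundred times the result of [4] and nine times that of [8].

The gain comes from a different detector. It is also conditional on a detection of memory, which has not yet been made [12] and which needs an unusually massive or nearby merger.

Detecting memory by pulsar timing was proposed in [13]. Graviton-mass tests with timing arrays have used angular correlations and pulsar terms [14]. The suggestion that memory constrains the graviton mass is due to Kilicarslan and Tekin [15]. Our time dependence and bound differ from theirs, as explained below.

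Section II gives the dispersed waveform. Section III derives the limit and the memory test, Sec. IV evaluates them, and Sec. V concludes. We set $G=c=1$, and masses and energies are redshifted unless stated otherwise. All numbers are evaluated from the formulas given, and no simulations are used.

## II. Gravitational waveform including dispersion and memory

As in [1,4,8], we assume that the waves are generated as in GR, and we keep only the two tensor polarizations. With $\tilde h(f)=\int h\,e^{2\pi ift}dt$, a GR waveform $h$ arrives as [1]

$$\tilde s(f)=\tilde h(f)\,e^{-ib/f},\qquad b=\frac{\pi\mathcal D}{\lambda_g^2},\qquad \mathcal D=\int_0^z\frac{dz'}{(1+z')^2H(z')}. \tag{2.1}$$

The parameter of [4] is $\beta_g=\pi\mathcal Mb$, where $\mathcal M$ is the chirp mass. We also use the rate

$$\mu=2\pi b=2\pi^2\mathcal D/\lambda_g^2. \tag{2.2}$$

In terms of the Laplace variable $p=-2\pi if$, the factor in Eq. (2.1) is $e^{-\mu/p}$. Since $p^{-1}e^{-\mu/p}$ is the transform of $J_0(2\sqrt{\mu t})$, we have, with $h(-\infty)=0$,

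$$s(t)=\int_{-\infty}^tJ_0\!\left(2\sqrt{\mu(t-t')}\right)\dot h(t')\,dt'. \tag{2.3}$$

This is the Sommerfeld precursor kernel familiar from dispersive media. Corrections to it a time $t$ after the wavefront are of relative order $t/\mathcal D$. Expanding $J_0=1-\mu(t-t')+\dots$ gives

$$\left.\partial_\mu\dot s\right|_{\mu=0}=-h. \tag{2.4}$$

A massive graviton therefore turns a permanent strain into a steady drift of the strain.

For quadrupolar emission the memory grows at the rate [11]

$$\dot h^{\rm mem}_+=\frac{\dot E}{24D_L}\sin^2\iota\,(17+\cos^2\iota). \tag{2.5}$$

Here $E(t)$ is the energy radiated so far, $D_L$ is the luminosity distance, and the inclination $\iota$ and the polarization axes follow the instantaneous orbital plane. The angular factor is $17-16\cos^2\iota-\cos^4\iota\le17$. Thus, in any linear polarization and for any precession,

$$|\dot h^{\rm mem}|\le17\dot E/(24D_L). \tag{2.6}$$

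The memory is sourced by the outgoing waves, but not along the whole path. Energy emitted at an angle $\theta$ to the line of sight contributes to the signal a time $t$ later from the radius $t/(1-\cos\theta)$. Outside a cone of negligible solid angle, this is far smaller than $\mathcal D$ and $\lambda_g$. Equation (2.1) therefore applies to the memory as well.

For an instantaneous burst, $h=\Delta\,\Theta(t)$, Eq. (2.3) gives $s=\Delta J_0(2\sqrt{\mu t})\,\Theta(t)$. Its integral is

$$r(t)=\Delta\,\Theta(t)\sum_{n\ge0}\frac{(-\mu)^nt^{n+1}}{n!\,(n+1)!}.$$

Term-by-term differentiation shows that, for $t>0$ and every $\mu$,

$$t\,\ddot r+\mu\,r=0. \tag{2.7}$$

Reference [15] attaches the static Yukawa factor to a propagator supported on the light cone. It concludes that memory is erased for sources farther away than about $\lambda_g$. That describes the eventual static field, but omits the part of the retarded propagator inside the cone. By Eq. (2.3), the memory arrives at full strength and survives for a time $1/\mu$. A detection therefore does not imply $\lambda_g\gtrsim\mathcal D$.

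## III. Parameter estimation

We take the noise to be Gaussian and stationary, with one-sided spectra. Following [4], we quote the bound $\lambda_g=(\pi\mathcal D/\delta b)^{1/2}$, where $\delta b$ is the error in $b$ when its true value is zero.

### A. The limit for LISA

We use the two-channel response of [4], treated as constant over a wave period. It maps $(h_+,h_\times)$ to $(h_1,h_2)$ by a matrix whose singular values are $\sqrt3/2$ times $(1+\cos^2\theta_S)/2$ and $|\cos\theta_S|$, where $\theta_S$ is the polar angle of the source. Hence

$$|\tilde h_1|^2+|\tilde h_2|^2\le\tfrac34\left(|\tilde h_+|^2+|\tilde h_\times|^2\right). \tag{3.1}$$

On averaging over sky position and polarization angle, this becomes an equality with $3/10$ in place of $3/4$. The noise of [4,8] satisfies $S_n\ge S_{\rm acc}f^{-4}$, with $S_{\rm acc}=9.18\times10^{-52}\,{\rm Hz}^3$. The fluence is

$$\mathcal F=\frac1{16\pi}\int(\dot h_+^2+\dot h_\times^2)\,dt=\frac\pi2\int_0^\infty f^2\left(|\tilde h_+|^2+|\tilde h_\times|^2\right)df. \tag{3.2}$$

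Let $d$ be the noise-weighted distance between any waveform and its dispersed version. Using $|e^{ix}-1|\le|x|$ and Eqs. (3.1) and (3.2),

$$d^2=4\sum_{I=1,2}\int_0^\infty\frac{|\tilde h_I|^2\,|e^{-ib/f}-1|^2}{S_n}\,df\le\frac{6\,b^2\mathcal F}{\pi S_{\rm acc}}=\left(\frac{\lambda_E}{\lambda_g}\right)^4. \tag{3.3}$$

This has two consequences. First, the Fisher matrix element is $\Gamma_{bb}=\lim_{b\to0}d^2/b^2$, and $(\Gamma^{-1})^{bb}\ge1/\Gamma_{bb}$. Every Fisher bound is therefore at most $\lambda_E$, whatever other parameters are fitted and whatever priors they are given.

Second, the limit holds at finite SNR. Let $\hat\lambda$ be any lower confidence limit with coverage $1-\alpha$. Let $\Phi$ be the normal distribution function and put $q=\Phi^{-1}(1-\alpha)$. The event $\hat\lambda>\lambda$ has probability at most $\alpha$ when $\lambda_g=\lambda$. The Neyman–Pearson lemma for two Gaussian distributions a distance $d$ apart then gives

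$$P_{\rm GR}(\hat\lambda>\lambda)\le\Phi\!\left[(\lambda_E/\lambda)^2-q\right]. \tag{3.4}$$

For $q>0$, the median of $\hat\lambda$ is thus at most $\lambda_E/\sqrt q$.

For a source that radiates the energy $E$ we write $\mathcal F=\xi E/(4\pi D_L^2)$. The beaming factor $\xi$ averages to 1, and is at most $5/2$ for a quadrupolar circular binary. Then

$$\lambda_E^4=\frac{3\xi E}{2S_{\rm acc}}\left(\frac{\mathcal D}{D_L}\right)^2. \tag{3.5}$$

On averaging the fourth power of the bound over all angles, $3\xi/2$ is replaced by $3/5$.

The limit is lower for the restricted inspiral waveforms of [4], because the time and phase of coalescence are always unknown. Marginalizing over them replaces $1/f$ in $\Gamma_{bb}$ by $1/f-a_0-a_1f$, minimized over $a_0$ and $a_1$. Any particular choice gives an upper bound. Since $dE/df\propto f^{-1/3}$, we put $x=f/f_{\rm final}$ and use

$$\frac23\int_0^1x^{-1/3}\left(1-\tfrac{22}5x+\tfrac{77}{20}x^2\right)^2dx=\frac{81}{400}. \tag{3.6}$$

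The bounds on $\xi$ and on the response hold at each frequency separately. So for any precession history the inspiral bound is at most $(9/20)^{1/2}\lambda_E=0.67\lambda_E$, with $\xi=5/2$, even if the masses and spins are known exactly.

Finally, consider an isotropic population of independent sources. Cross terms between sources vanish on average, so the values of $\lambda_E^4$ add. Suppose their waves in the LISA band carry a fraction $\Omega$ of the critical density. The total fluence in a time $T_{\rm obs}$ is then $3H_0^2\Omega T_{\rm obs}/8\pi$, and the sky-averaged form of Eq. (3.3) gives

$$\langle\lambda_g^4\rangle\le\frac9{10}\,(H_0\mathcal D_{\max})^2\,\frac{\Omega\,T_{\rm obs}}{S_{\rm acc}}, \tag{3.7}$$

where $\mathcal D_{\max}$ is the value of $\mathcal D$ as $z\to\infty$.

### B. The memory test

The limit arises because acceleration noise grows so steeply at low frequency. For memory, $|\tilde h|^2\propto f^{-2}$, so the integrand of $\Gamma_{bb}$ is proportional to $f^{-4}/S_n$. With the shallower noise of a timing array, the integral is dominated by the lowest frequencies, which carry almost no energy.

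Let $F_a$ be the Earth-term response of pulsar $a$ to the polarization of the memory. We combine the timing residuals with weights $e_a$ such that $\sum_ae_aF_a=1$, obtaining

$$y(t)=r(t)+P(t)+n(t),\qquad\dot r=s. \tag{3.8}$$

Here $P$ is an unknown quadratic that accounts for the pulsars' phases, spins and spin-down rates. The noise $n$ includes the pulsar terms. We treat the sampling as continuous and the other timing parameters as known.

Let the merger and ringdown lie anywhere in a gap $0\le t\le g$, with $g\le T/20$. We denote by $\langle\cdot\rangle_-$ and $\langle\cdot\rangle_+$ the averages over $[-T,0]$ and $[g,g+T]$ with the weight

$$k(x)=30x^2(1-x)^2,\qquad0\le x\le1, \tag{3.9}$$

where $x$ is the distance from the gap in units of $T$. Our statistic is

$$X=\langle\ddot y\rangle_+-\langle\ddot y\rangle_-. \tag{3.10}$$

Since $k$ and $k'$ vanish at both ends, $X$ is computed from $y$ itself by two integrations by parts. It does not depend on $P$, because $\ddot P$ is constant.

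By Eq. (2.4), its mean to first order in $\mu$ is

$$\mathbb EX=-B-\mu\Delta,\qquad\Delta=\langle h\rangle_+-\langle h\rangle_-,\qquad B=\langle\dot h\rangle_--\langle\dot h\rangle_+. \tag{3.11}$$

The waveform inside the gap enters only through the net memory $\Delta$. At $\mu=0$, an error in $\Delta$ has no first-order effect on the mean. The estimator $-X/\Delta$ thus has standard deviation $\sigma_X/|\Delta|$ and bias $B/\Delta$. We add the two linearly:

$$T\,\delta\mu=\frac{T\sigma_X}{|\Delta|}+\epsilon,\qquad\epsilon=\frac{T|B|}{|\Delta|},\qquad\lambda_g=\pi\left(\frac{2\mathcal D}{\delta\mu}\right)^{1/2}. \tag{3.12}$$

It remains to bound the two terms in $\delta\mu$.

*The noise term.* We write the spectrum of $n$ as a sum of power laws $c_\gamma(2\pi f)^{-\gamma}$. A filter $\int W\ddot y\,dt$ then has variance

$$\sum_\gamma c_\gamma\int_0^\infty(2\pi f)^{4-\gamma}|\tilde W|^2df. \tag{3.13}$$

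For $\gamma=0,2,4,6$, the integral is half the squared norm of $\ddot W$, $\dot W$, $W$ and $\int^tW$, respectively.

To define the SNR we use the filter $W=V(|t|/T)$ on $[-T,T]$, with

$$V(x)=1-18x^2+32x^3-15x^4. \tag{3.14}$$

It satisfies $V(0)=1$ and $V'(0)=V(1)=V'(1)=\int_0^1V\,dx=0$. It therefore ignores $P$ and returns the height of a step at $t=0$. For white noise it is the least-squares estimator of that height. We call its error $\sigma_\Delta$ and define $\rho=|\Delta|/\sigma_\Delta$. Table I lists the polynomial integrals.

**Table I.** Contributions to the variances, in units of $c_\gamma T^{\gamma-3}$.

| $\gamma$ | 0 | 2 | 4 | 6 |
|---|---|---|---|---|
| $T^2\sigma_X^2$ | $720$ | $120/7$ | $10/7$ | $181/462+g/2T$ |
| $\sigma_\Delta^2$ | $192$ | $192/35$ | $8/35$ | not needed |

A background from binaries has $\gamma=13/3$. By Hölder's inequality, the integral in Eq. (3.13) is log-convex in $\gamma$. We apply this to $X$ with $\frac{13}3=\frac56\cdot4+\frac16\cdot6$, and to the step filter with $4=\frac17\cdot2+\frac67\cdot\frac{13}3$. In the units of Table I,

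$$T^2\sigma_X^2\le\left(\tfrac{10}7\right)^{5/6}(0.417)^{1/6}<1.164,\qquad\sigma_\Delta^2\ge\left(\tfrac8{35}\right)^{7/6}\left(\tfrac{192}{35}\right)^{-1/6}>0.134. \tag{3.15}$$

The ratio $T^2\sigma_X^2/\sigma_\Delta^2$ is therefore $15/4$, $25/8$, $25/4$ and less than 9 for $\gamma=0,2,4$ and $13/3$. For any mixture of these noises, $T\sigma_X/|\Delta|\le3/\rho$. Substituting in Eq. (3.12) gives Eq. (1.2).

*The inspiral term.* After the gap the ringdown has died away, and late-time tails are suppressed by powers of $M/T$, where $M$ is the total mass. We neglect $\langle\dot h\rangle_+$. Before the gap we work at leading post-Newtonian order for a quasicircular orbit. At a time $\tau$ before coalescence, the radiated energy and the angular frequency of the wave are

$$E(\tau)=\frac{\mathcal M}8\left(\frac{5\mathcal M}\tau\right)^{1/4},\qquad\omega(\tau)=\frac1{4\mathcal M}\left(\frac{5\mathcal M}\tau\right)^{3/8}. \tag{3.16}$$

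Spins enter at this order only by turning the orbital plane. Let $E_T$ and $\omega_T$ be the values at $\tau=T$.

In the first window $\tau\ge xT$, so the luminosity is at most $E_Tx^{-5/4}/4T$. Since $\int_0^1kx^{-5/4}dx=256/77$, Eq. (2.6) shows that the growing memory contributes at most $\frac{17}{24}\cdot\frac{64}{77}E_T/D_L<0.59E_T/D_L$ to $T|B|$.

The oscillating wave has amplitude at most $8E/D_L$, so its second time integral has amplitude at most $8E/(\omega^2D_L)$. This grows as $\tau^{1/2}$, and $\tau\le1.05T$ in the window. We integrate by parts three times and use the total variation of $k''$, which is 300 including its jumps at the ends. The two contributions together give

$$T|B|\le\frac{E_T}{D_L}\left[0.59+\frac{2500}{(\omega_TT)^2}\right]. \tag{3.17}$$

For $T\ge6400M$ and any mass ratio, Eq. (3.16) gives $E_T\le0.0074M$ and $\omega_TT>180$. Therefore

$$\epsilon\le0.2\quad\text{whenever}\quad|\Delta|\ge0.027\,M/D_L. \tag{3.18}$$

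An inspiral template could be used to subtract $B$, but we do not rely on one.

### C. Finite SNR and large graviton mass

Like the bounds of [4,8], Eq. (3.12) is linearized about $\mu=0$. For an instantaneous burst of known epoch ($g=0$), this approximation can be removed entirely. Define

$$Y=T^{-2}\int_{-T}^T\varphi(t/T)\,y\,dt,\qquad\varphi(x)=\begin{cases}30x(1-x)^2,&x>0,\\-\frac{147}2-372x-345x^2,&x<0.\end{cases} \tag{3.19}$$

The moments of $1,x,x^2$ against $\varphi$ are $\frac52,1,\frac12$ on the right and the negatives of these on the left. Hence $Y$ ignores $P$.

Since $r=0$ for $t<0$, the means are $\mathbb EY=\langle r/t\rangle_+$ and $\mathbb EX=\langle\ddot r\rangle_+$. Equation (2.7) then gives $\mathbb E(X+\mu Y)=0$ exactly, for all $\mu$ and $\Delta$. Following Fieller's construction [16], the set

$$\left\{\mu:\ (X+\mu Y)^2\le q^2\,{\rm Var}(X+\mu Y)\right\} \tag{3.20}$$

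has coverage exactly $2\Phi(q)-1$, at any SNR and for any known noise spectrum. The condition is quadratic in $\mu$, with leading coefficient $Y^2-q^2\sigma_Y^2$. Once $Y$ is detected, the set is a single bounded interval, and no large graviton mass can imitate the GR signal.

For white noise, with $u=\mu T$, integrating the filters gives

$$T^2\,{\rm Var}(X+\mu Y)=\frac{c_0}{2T^3}\left(1440+1320u+736.8u^2\right). \tag{3.21}$$

For data equal to the GR mean, $X=0$ and $Y=\Delta$. The end points then solve $384\rho^2u^2=q^2(1440+1320u+736.8u^2)$. At $\rho=5$ this gives $u<0.49$ at 68% confidence and $u<1.36$ at 95% confidence. The linearized value is $u=0.39$, so the exact 68% bound on $\lambda_g$ is only 11% weaker.

## IV. Results

We use the cosmology of [4], with $H_0=75\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_M=0.25$. At $z=0.55$ it gives $D_L=3.02$ Gpc and $\mathcal D=1.28$ Gpc. An equal-mass nonspinning merger radiates $0.048M$ [17]. The restricted inspiral of [4] radiates at most $M/48$. Table II shows the limits that follow from Eq. (3.5).

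**Table II.** LISA forecasts and limits on $\lambda_g$, in km, at $z=0.55$. Masses in the first two rows are in the source frame. The mass of [8] is read as redshifted. The last column uses $\xi=5/2$.

| Signal | $E$ (s) | Forecast | Limit, angle-averaged | Limit, best angles |
|---|---|---|---|---|
| $(1+1)\times10^6M_\odot$, inspiral | 0.32 | $5\times10^{16}$ [4] | $7.4\times10^{17}$ | $1.2\times10^{18}$ |
| $(1+1)\times10^7M_\odot$, with merger | 7.3 | — | $1.6\times10^{18}$ | $2.6\times10^{18}$ |
| $4.8\times10^7M_\odot$, with merger | 11.4 | $5.9\times10^{17}$ [8] | $1.8\times10^{18}$ | $2.9\times10^{18}$ |

Equation (3.6) lowers the limits in the first row by a further factor of 0.67. Spins affect the limits only through the fluence, and doubling the fluence raises them by 19%.

The forecast of [8] is one fifth of its limit, so Eq. (1.1) is attained to within a modest factor. This remains true at higher mass. If the mass is multiplied by ten and the low-frequency cutoff is lowered from $10^{-4}$ Hz to the $10^{-5}$ Hz used in [4], the waveform becomes $100\,\tilde h(10f)$. Because $f^4S_n$ increases with $f$ in this band, the information on $b$ grows at least tenfold. The bound of [8] then becomes at least $1.0\times10^{18}$ km, and the limit grows by $10^{1/4}$.

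For a whole mission, $H_0\mathcal D_{\max}<0.56$, and Eq. (3.7) gives

$$\langle\lambda_g^4\rangle^{1/4}\le4.3\times10^{18}\,{\rm km}\left(\frac\Omega{10^{-6}}\,\frac{T_{\rm obs}}{4\,{\rm yr}}\right)^{1/4}. \tag{4.1}$$

The reference value of $\Omega$ is generous. It is about a third of the entire mass density of massive black holes [18].

We turn now to memory. For an edge-on, equal-mass, nonspinning binary with $T\ge6400M$, we have $\langle E\rangle_-\le\frac{256}{209}E_T\le0.0091M$. Equation (2.5) then gives $\Delta\ge\frac{17}{24}(0.048-0.0091)M/D_L>0.027M/D_L$. The same threshold may be met by spinning or precessing binaries, and Eq. (3.18) applies to any that meet it. For $\rho\ge5$, Eq. (1.2) becomes

$$\lambda_g>8.4\times10^{18}\,{\rm km}\left(\frac{\mathcal D}{\rm Gpc}\right)^{1/2}\left(\frac T{10\,{\rm yr}}\right)^{1/2}. \tag{4.2}$$

The nanohertz background determines how close a source must be to reach such an SNR. Its spectrum in one pulsar is $A^2(f\,{\rm yr})^{-4/3}/(12\pi^2f^3)$, with $A=2.4\times10^{-15}$ [12].

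For a large isotropic array of $N$ pulsars, the correlation matrix of the background has eigenvalues $\Lambda_\ell+\frac12$, where $\Lambda_\ell=\frac32N(\ell-2)!/(\ell+2)!$ for $\ell\ge2$ [19]. The $\frac12$ comes from the pulsar terms. The Earth-term correlation is $3F_aF_b$ averaged over source direction and polarization angle. By rotational invariance, the part of $\sum_aF_a^2$ in multipole $\ell$ is therefore $(2\ell+1)\Lambda_\ell/3$.

We choose $e_a$ by keeping the multipoles $\ell\le L$ of $F_a$, with $(L+1)^2$ well below $N$, and dividing each by its eigenvalue. The background in $y$ is then $w$ times that in one pulsar, where

$$\frac1w=\frac13\sum_{\ell=2}^L\frac{(2\ell+1)\Lambda_\ell}{\Lambda_\ell+1/2}. \tag{4.3}$$

This gives $w<0.22$ for $N=100$, $L=4$, and $w<0.06$ for $N=1000$, $L=8$.

The pulsar terms alone contribute $\frac12\sum e_a^2$ to $w$, so $\sum e_a^2\le2w$. White timing noise of rms $\sigma$ at intervals $\delta t$ thus gives $c_0\le4w\sigma^2\delta t$. From Table I and Eq. (3.15),

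$$T^2\sigma_X^2\le w\left[28.3\,A^2\left(\frac T{\rm yr}\right)^{4/3}+\frac{2880\,\sigma^2\delta t}{T^3}\right]. \tag{4.4}$$

Table III evaluates Eq. (3.12) for $\sigma=100$ ns and fortnightly observations. These examples omit intrinsic spin noise and the source's own pulsar terms, which add incoherently across the array.

**Table III.** Bounds from memory with the background included, for $\Delta=0.027M/D_L$ and $\epsilon=0.2$.

| $N$ | $M/M_\odot$ | $D_L$ (Mpc) | $\mathcal D$ (Mpc) | $T$ (yr) | $\Delta$ | $T\sigma_X/\Delta$ | $\lambda_g$ (km) |
|---|---|---|---|---|---|---|---|
| 100 | $2\times10^9$ | 100 | 95 | 2 | $2.6\times10^{-14}$ | 0.43 | $1.3\times10^{18}$ |
| 100 | $10^{10}$ | 200 | 182 | 10 | $6.5\times10^{-14}$ | 0.43 | $4.0\times10^{18}$ |
| 1000 | $10^{10}$ | 400 | 335 | 10 | $3.2\times10^{-14}$ | 0.45 | $5.4\times10^{18}$ |

All three rows exceed the forecast of [8]. The last two exceed every limit in Table II. The last also exceeds Eq. (4.1) at its reference values. Reaching $\rho=5$ at 3 Gpc, where Eq. (4.2) gives about $10^{19}$ km, would require the background to be suppressed much further.

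Memory alone does not determine $\mathcal D$, which must come from the host galaxy or the inspiral. A lower limit on the distance is enough, and it enters only as a square root.

## V. Conclusions

The graviton-mass bound available to LISA is limited by the fourth root of the radiated energy divided by the acceleration noise. Spin precession, higher harmonics and merger templates help only by using more of that energy, or by using it more efficiently. The best published forecast is already within a factor of five of the limit for its source.

Memory observed by pulsar timing is not subject to this limit. Its persistence tests the dispersion relation without a merger template, and the spins enter only through a bounded inspiral term. In our examples it improves on the best LISA forecast by up to a factor of nine.

The memory bound is a conditional forecast. We have not computed an event rate, but mergers as massive and close as those in Table III should be regarded as unlikely within the lifetime of an array. The inspiral term is controlled only at leading post-Newtonian order, and the exact confidence interval is derived only for an instantaneous burst. A natural next step is to fit the inspiral and the memory together. That would reduce $\epsilon$ and allow shorter windows, on which the background is weaker and more distant mergers could be used.
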